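# Learning from dependent data: a black-box reduction, comparison with blocking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learning algorithm is called distribution-free if its excess risk is small whatever the law of its IID training sample. The standard way to run such an algorithm on dependent data is blocking, which keeps only observations that are far apart. Blocking requires knowing where the dependence lies, and it costs a factor that grows with the sample size. Sharper results exist for particular algorithms and particular classes, but not for learning problems in general. We prove that, for any bounded loss and any proper distribution-free algorithm, it is enough to feed the algorithm a bootstrap resample of the data. If $n$ IID observations give excess risk $\varepsilon$, then excess risk $O(\varepsilon+e^{-n})$ is obtained from $O(Dn)$ observations with an unknown dependency graph of degree less than $D$, or from $O(t_{\mathrm{mix}}\,n)$ steps of a reversible Markov chain. For $\beta$-mixing sequences, $O(gn)$ observations suffice as soon as $\beta(g)\le\varepsilon$, whereas blocking needs $\beta(g)\le\varepsilon/n$. We show that these orders cannot be improved in general, and that the result on graphs fails for improper algorithms.

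## 1 Introduction

Consider a set of hypotheses $\mathcal H$, a probability measure $\pi$ on a space $\mathcal Z$, and a loss $\ell:\mathcal H\times\mathcal Z\to[0,1]$. Write
$$R(h)=\int_{\mathcal Z}\ell(h,z)\,\pi(dz),\qquad R^\star=\inf_{h\in\mathcal H}R(h).$$
In the general setting of learning (Vapnik, 1995), one seeks $\hat h\in\mathcal H$ with small excess risk $R(\hat h)-R^\star$, from observations with law $\pi$. Classification, regression, clustering and stochastic convex optimisation are all of this form. Guarantees are almost always derived for IID (independent and identically distributed) observations. Actual data are often time series, MCMC (Markov chain Monte Carlo) output, measurements on a network, or records that contain unidentified near-duplicates.

The classical remedy is blocking, which rests on the coupling of Berbee (1979) and was developed for empirical processes by Yu (1994). Suppose that an algorithm has expected excess risk $\varepsilon$ with $n$ IID observations, and run it on every $g$-th term of a $\beta$-mixing sequence of length $gn$. Then
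$$\mathbb E R(\hat h)-R^\star\le\varepsilon+(n-1)\beta(g).\tag{1}$$
This holds for every algorithm, but $g$ must grow with $n$. The cost is a factor $\log n$ under geometric mixing, and a power of $n$ under polynomial mixing. When the location of the dependence is unknown, the cost is larger still. If the $N$ observations come in hidden pairs, a blindly chosen subsample contains a pair once its size is well above $\sqrt N$.

Later work has reduced these losses by exploiting some structure of the problem or of the algorithm. Uniform convergence is used by Bertail and Portier (2019) for Markov chains, by Deb and Mukherjee (2024) for mixing sequences, and by Usunier et al. (2005), after Janson (2004), for dependency graphs. Other results rely on stability (Mohri and Rostamizadeh, 2010), online regret bounds (Agarwal and Duchi, 2013), sample compression (Dagan et al., 2019), or the square loss (Nagaraj et al., 2020; Ziemann et al., 2024).

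None of these results starts from the IID guarantee alone. Shalev-Shwartz et al. (2010) showed that a problem may be learnable without uniform convergence. They also showed that any learning algorithm can be made stable by subsampling, but their conversion at least squares the sample size. To the best of our knowledge, it has remained open whether every IID learning guarantee extends to dependent data at a cost that does not grow with $n$.

We pursue two goals. The first is to answer this question positively, with a procedure that calls the algorithm once and ignores the order of the data. The second is to compare this procedure with blocking, and to find the limits of what can be transferred.

It is convenient to extend the optimal risk to finite measures that are not normalised:
$$\Phi(\mu)=\inf_{h\in\mathcal H}\int_{\mathcal Z}\ell(h,z)\,\mu(dz).\tag{2}$$
The function $\Phi$ is concave and positively homogeneous, and $R^\star=\Phi(\pi)$. All our upper bounds come from Jensen's inequality for $\Phi$.

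Section 2 describes the procedure and the assumptions. In Section 3, we show that the mere existence of a good algorithm bounds the Jensen gap of $\Phi$ on IID samples. In Section 4, we deduce excess risk bounds for dependency graphs, mixing sequences and Markov chains. Section 5 gives a counter-example for improper algorithms, and Section 6 concludes. The appendix contains the proofs.

## 2 Set-up and notations

The space $\mathcal Z$ is standard Borel. We assume that all the infima we take are measurable, as is the case when $\mathcal H$ is countable. The total variation distance $\|\cdot\|_{\mathrm{TV}}$ takes values in $[0,1]$, $\mathcal L(\cdot)$ denotes the law of a random variable, and $|\mu|$ is the total mass of a measure $\mu$.

An algorithm is a possibly randomised map $\mathcal A$ defined on $\mathcal Z^n$. It is *proper* if its values lie in $\mathcal H$. We fix $n\ge1$ and $\varepsilon\ge0$, and make one assumption on the learning problem.

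**(A)** The algorithm $\mathcal A$ is proper. For every finitely supported probability measure $\mu$, and for $Z_1,\dots,Z_n$ IID with law $\mu$,
$$\mathbb E\int\ell\big(\mathcal A(Z_1,\dots,Z_n),z\big)\,\mu(dz)\le\Phi(\mu)+\varepsilon .$$

This is the usual agnostic guarantee, at a single sample size. It imposes no rate of convergence, no symmetry or stability of $\mathcal A$, and no complexity bound on $\mathcal H$.

Given observations $X_1,\dots,X_N$, draw $I_1,\dots,I_n$ independently and uniformly from $\{1,\dots,N\}$. The *resampled estimator* is
$$\hat h=\mathcal A(X_{I_1},\dots,X_{I_n}).\tag{3}$$
This is one draw of the $n$-out-of-$N$ bootstrap. The same device is known as experience replay in reinforcement learning (Lin, 1992), and Blanc et al. (2022) use it against adaptive corruptions.

We consider two kinds of dependence. The first is described by a graph.

**(X1)** There is an undirected graph on $\{1,\dots,N\}$ in which the set $\mathcal N_i$, made of $i$ and its neighbours, has at most $D$ elements for each $i$. We write $\beta=N^{-1}\sum_i\beta_i$, where
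$$\beta_i=\Big\|\mathcal L\big(X_i,(X_j)_{j\notin\mathcal N_i}\big)-\pi\otimes\mathcal L\big((X_j)_{j\notin\mathcal N_i}\big)\Big\|_{\mathrm{TV}}.$$

When $\beta=0$, each observation has law $\pi$ and is independent of its non-neighbours. Neighbours may be dependent in any way, and the graph need not be known.

**(X2)** The sequence $(X_i)$ is a stationary Markov chain with kernel $P$ and invariant law $\pi$. For some integer $\tau\ge1$, we have $P^\tau(x,\cdot)\ge\pi/2$ for all $x$.

The integer $\tau$ is a separation time in the sense of Aldous and Diaconis (1987). To relate it to the mixing time, take a finite chain such that both $P^t(x,\cdot)$ and its time reversal $P^{*t}(x,\cdot)$ are within $1/4$ of $\pi$ for all $x$. Since $ab\ge\min(a,1)+\min(b,1)-1$ for $a,b\ge0$,
$$\frac{P^{2t}(x,y)}{\pi(y)}=\sum_z\pi(z)\frac{P^t(x,z)}{\pi(z)}\frac{P^{*t}(y,z)}{\pi(z)}\ge\frac12 .$$
In particular, a reversible chain satisfies (X2) with $\tau=2t_{\mathrm{mix}}$.

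## 3 Optimism of the empirical minimum

In this section, $Y_1,Y_2,\dots$ are IID with law $\pi$. On average, the minimal empirical risk is smaller than $R^\star$. We need to bound the difference, for the plain sample and for a randomly weighted one. Let $E_1,E_2,\dots$ be standard exponential variables, independent of each other and of the sample, as in the Bayesian bootstrap of Rubin (1981). Define
$$G(m)=R^\star-\frac1m\,\mathbb E\,\Phi\Big(\sum_{b=1}^mE_b\,\delta_{Y_b}\Big),\qquad \eta=4(\varepsilon+e^{-n}).$$

**Theorem 1.** *Under assumption (A), for every $\pi$ and every $m\ge600n$,*
$$0\le R^\star-\mathbb E\inf_{h\in\mathcal H}\frac1m\sum_{b=1}^m\ell(h,Y_b)\le G(m)\le\eta .$$

The idea of running $\mathcal A$ on an empirical distribution in order to control the empirical minimum comes from the main converse lemma of Shalev-Shwartz et al. (2010). Their bound, which concerns absolute deviations, contains a term of order $n^2/m$ that accounts for repeated draws. Theorem 1 needs only $m$ of order $n$.

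The exponential weights make this possible. When $\mathcal A$ samples from the weighted measure, it receives a small amount of information about that measure. We show that the conditional mean of the measure, given this information, has at most half of the original Jensen gap. The rest of the gap is excess risk for $\mathcal A$, which (A) bounds.

Theorem 1 is a statement about the minimal *value* of the empirical risk. An empirical risk *minimiser* may still have large risk, as happens in stochastic convex optimisation (Shalev-Shwartz et al., 2010).

## 4 Excess risk under dependence

### 4.1 Unknown dependency graph

**Theorem 2.** *Assume (A) and (X1), and let $\theta=601\,Dn/N$. If $\theta<1$, the resampled estimator satisfies*
$$\mathbb ER(\hat h)-R^\star\le\frac{\varepsilon+4\theta(\varepsilon+e^{-n})+2\beta}{1-\theta}.$$
*In particular, if $N\ge1202\,Dn$, the excess risk is at most $6\varepsilon+4e^{-n}+4\beta$.*

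Thus $N$ locally dependent observations are worth a constant times $N/D$ independent ones, in every learning problem. The factor $D$ is also necessary in every problem, since the sample may consist of $N/D$ independent draws, each repeated $D$ times.

The resample is not close in law to an IID sample from $\pi$: it may contain of the order of $n$ dependent pairs. The argument is of a different kind. By (A), $\hat h$ is nearly optimal on the whole data set. On the observations that have no neighbour in the resample, its average loss estimates $R(\hat h)$. On the others, its loss is at least the empirical minimum, which Theorem 1 keeps from falling much below $R^\star$. Hence $R(\hat h)$ cannot be much above $R^\star$.

### 4.2 Mixing sequences, comparison with blocking

Let $(X_i)_{i\in\mathbb Z}$ be stationary with marginal $\pi$. Let $\beta(g)$ be the total variation distance between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge g}$ and the product of their laws.

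**Corollary 1.** *Under assumption (A), if $g\ge1$ and $N\ge2404\,gn$, then*
$$\mathbb ER(\hat h)-R^\star\le6\varepsilon+4e^{-n}+12\,\beta(g).$$

Compared with (1), the factor $n$ in front of $\beta(g)$ has disappeared. The lag therefore depends on the target accuracy, but not on the complexity of the problem. For $\varepsilon\ge e^{-n}$, excess risk $O(\varepsilon)$ is reached at the following orders of $N$. The last two lines use Theorems 2 and 3.

| Dependence | Nearly independent subsample | Resampling |
|---|---|---|
| $\beta(g)\le g^{-a}$ | $n^{1+1/a}\varepsilon^{-1/a}$ | $n\,\varepsilon^{-1/a}$ |
| $\beta(g)\le e^{-g/t}$ | $t\,n\log(n/\varepsilon)$ | $t\,n\log(1/\varepsilon)$ |
| (X1), $\beta=0$, unknown graph | $Dn^2/\varepsilon$ | $Dn$ |
| (X2) | $\tau\,n\log(n/\varepsilon)$ | $\tau\,n$ |

The dependence of the lag on the accuracy cannot be removed.

**Proposition 1.** *There are absolute constants $c,C>0$ with the following property. Let $g\ge1$ be an integer, $\delta\in(0,1]$, $\kappa\ge1$ and $n\ge C\kappa^2/\delta$. Then there is a learning problem for which (A) holds with $\varepsilon=\delta/\kappa$, and a family of stationary sequences satisfying*
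$$\beta(j)\le\delta\quad(1\le j<g),\qquad\beta(j)=0\quad(j\ge g),$$
*such that any procedure using $N\le c\,gn/\kappa^2$ observations has expected excess risk at least $\delta/8$ on one of them.*

Taking $\kappa$ to be a large constant shows that the first two lines of the table are sharp for $n$ of order at least $1/\varepsilon$. In particular, geometric $\beta$-mixing alone does cost a factor $\log(1/\varepsilon)$ in the worst case.

### 4.3 Markov chains

Under (X2), this last logarithm disappears as well.

**Theorem 3.** *Under assumptions (A) and (X2), if $N\ge14400\,\tau n$, then*
$$\mathbb ER(\hat h)-R^\star\le150\,(\varepsilon+e^{-n}).$$

The order $\tau n$ is the natural one. The chain that draws a new state from $\pi$ with probability $1/\tau$, and otherwise stays put, satisfies (X2). Its first $N$ states contain about $N/\tau$ independent draws.

Since no regularity of the rate is assumed, slow and fast rates are transferred alike. An IID rate $\sqrt{d/n}$ becomes $\sqrt{\tau d/N}$, and an IID rate $d/n$ becomes $\tau d/N$. Apart from drawing $n$ indices, the running time is that of one call to $\mathcal A$.

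**Remark 1.** Theorem 3 covers hidden Markov chains, because $\ell$ and $\mathcal A$ may depend on the state only through an observed function. If the chain does not start from $\pi$, discarding its first $\tau n$ states adds at most $2^{-n}$ to the bound.

## 5 An example with an improper algorithm

Our proofs use properness to bound the empirical loss of $\hat h$ from below. The following example shows that Theorem 2 is false without it, even if resampling is replaced by any other procedure.

Let $\mathcal Z=[0,1]$, let $q\ge128$ be an integer, and put $\delta=1/q$. The class $\mathcal H$ consists of an abstention $h_0$, and of a bet $h_S$ for each set $S$ with at most $q^2$ points. The larger class $\mathcal H'$ also contains a bet $h'_B$ for each set $B$ with at most $1024q$ points. The losses are
$$\ell(h_0,z)=\tfrac12,\qquad\ell(h_S,z)=\tfrac12+\delta-2\delta\,\mathbf 1_S(z),\qquad\ell(h'_B,z)=\tfrac12+\delta-\tfrac12\mathbf 1_B(z).$$
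Excess risk is still measured against $\mathcal H$.

**Proposition 2.** *In this example:*

1. *If $2048q\le n\le q^2$, there is an $\mathcal H'$-valued algorithm with expected excess risk at most $3/n$ on $n$ IID observations from any distribution.*
2. *If $N\le q^{4/3}/20$, every $\mathcal H'$-valued procedure has expected excess risk at least $1/(2048q)$ for some law satisfying (X1) with $D=2$ and $\beta=0$.*

With $n$ of order $q^{7/6}$, polynomially more observations give a polynomially worse accuracy. So Theorem 2 cannot be explained by a general method for turning locally dependent observations into independent ones.

## 6 Conclusion

Three points follow from these results: (a) any proper distribution-free algorithm may be used unchanged on locally dependent data, provided that the data are resampled; (b) one needs a bound on the amount of dependence, but no knowledge of its location; (c) the factors that grow with $n$ in the blocking method are not intrinsic to learning. We have not tried to optimise the constants.

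Two questions remain. For a non-reversible chain with small mixing time but slowly mixing time reversal, Corollary 1 leaves a factor $\log(1/\varepsilon)$, and we do not know whether it is needed. Also, Proposition 2 relies on the graph being unknown. It does not exclude a version of Theorem 3 for improper algorithms that would use the order of the observations.

## Appendix A. Proofs

### A.1 Technical lemmas

We start with Jensen's inequality, in the two forms that we use.

**Lemma 1.** *Let $\xi$ be a random measure with $\mathbb E|\xi|<\infty$, let $\mathcal S$ be a $\sigma$-field, and put $\bar\xi=\mathbb E[\xi\mid\mathcal S]$. Then $\mathbb E\Phi(\bar\xi)\ge\mathbb E\Phi(\xi)$. Moreover, for any $\mathcal S$-measurable $\hat h\in\mathcal H$,*
$$\mathbb E\int\ell(\hat h,z)\,\xi(dz)\ge\mathbb E\Phi(\bar\xi).$$

*Proof.* Work under a regular conditional law given $\mathcal S$. For every $h$,
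$$\int\ell(h,z)\,\bar\xi(dz)=\mathbb E\Big[\int\ell(h,z)\,\xi(dz)\,\Big|\,\mathcal S\Big].$$
The right side is at least $\mathbb E[\Phi(\xi)\mid\mathcal S]$, and taking the infimum over $h$ gives the first claim. The left side is at least $\Phi(\bar\xi)$, and taking $h=\hat h$ gives the second. ∎

The next lemma collects the properties of $G$. A composition of $M$ into $m$ parts is an ordered list of $m$ positive integers with sum $M$.

**Lemma 2.** *The sequence $G(m)$ is non-negative and non-increasing. If $(L_1,\dots,L_m)$ is a uniformly distributed composition of $M$ into $m$ parts, independent of $(Y_b)$, then*
$$\mathbb E\,\Phi\Big(\sum_{b=1}^mL_b\,\delta_{Y_b}\Big)\ge M\{R^\star-G(m)\}.$$
*The case $M=m$ is that of unit weights.*

*Proof.* The measure $m^{-1}\sum_{b\le m}E_b\delta_{Y_b}$ has mean $\pi$, so $G(m)\ge0$ by Lemma 1. For $m\ge2$, it is the average of its $m$ leave-one-out versions, each normalised by $m-1$. Concavity then gives $G(m)\le G(m-1)$.

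Draw $M-1$ independent uniform points in $[0,1]$. Keep those whose ranks are $L_1,\ L_1+L_2,\ \dots,\ L_1+\dots+L_{m-1}$. These ranks form a uniform subset of size $m-1$, so the kept points are distributed as $m-1$ independent uniform points. Their spacings $(\Delta_b)_{b\le m}$ thus have the flat Dirichlet law, and $\mathbb E[\Delta_b\mid L]=L_b/M$. By Lemma 1,
$$\mathbb E\,\Phi\Big(\sum_bL_b\delta_{Y_b}\Big)\ge M\,\mathbb E\,\Phi\Big(\sum_b\Delta_b\delta_{Y_b}\Big).$$
The vector $(E_b/\sum_jE_j)_{b\le m}$ is also flat Dirichlet, and it is independent of $\sum_jE_j$, which has mean $m$. By homogeneity, the last expectation equals $R^\star-G(m)$. ∎

The third lemma compares Poisson random measures. Fix $k>0$, and let $\Lambda$ be a finite measure on $(0,\infty)$ with $\int w\,\Lambda(dw)\le k$. Let $(W_b,Y_b)$ be the points of a Poisson process with intensity $\Lambda\otimes\pi$, and put
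$$\xi_\Lambda=\sum_bW_b\,\delta_{Y_b}+\Big(k-\int w\,\Lambda(dw)\Big)\pi,\qquad H(\Lambda)=kR^\star-\mathbb E\,\Phi(\xi_\Lambda).$$
The measure $\xi_\Lambda$ has mean $k\pi$, so $0\le H(\Lambda)\le k$.

**Lemma 3.** *If $\Lambda$ and $\Lambda'$ are two such measures and $\Lambda(s,\infty)\le\Lambda'(s,\infty)$ for all $s\ge0$, then $H(\Lambda)\le H(\Lambda')$.*

*Proof.* Let $a=\Lambda'(0,\infty)$. Inverting the two tail functions gives functions $0\le w\le w'$ on $(0,a)$. They map Lebesgue measure to $\Lambda$ and $\Lambda'$ respectively, once zero values are dropped.

Let $(U_b,V_b,Y_b)$ be a Poisson process on $(0,a)\times(0,1)\times\mathcal Z$ with intensity $du\,dv\,\pi(dz)$. Say that a point is *kept* if $V_b\,w'(U_b)\le w(U_b)$. Define
$$\xi=\sum_bw(U_b)\,\delta_{Y_b}+\Big(k-\int_0^a w\Big)\pi,\qquad\xi'=\sum_bw'(U_b)\,\delta_{Y_b}+\Big(k-\int_0^a w'\Big)\pi,$$
$$\xi''=\sum_{b\text{ kept}}w'(U_b)\,\delta_{Y_b}+\Big(k-\int_0^a w\Big)\pi .$$
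Then $\xi$ and $\xi'$ have the laws of $\xi_\Lambda$ and $\xi_{\Lambda'}$.

The measure $\xi$ is the conditional mean of $\xi''$ given the pairs $(U_b,Y_b)$. The points that are not kept form a Poisson process independent of the kept ones, and their mean contribution to $\xi'$ is $\big(\int_0^a(w'-w)\big)\pi$. Hence $\xi''$ is the conditional mean of $\xi'$ given the kept points. Lemma 1 yields $\mathbb E\Phi(\xi)\ge\mathbb E\Phi(\xi'')\ge\mathbb E\Phi(\xi')$. ∎

The last lemma is the sequential coupling of Berbee (1979), written for (X1).

**Lemma 4.** *Assume (X1), and let $J$ be a set of pairwise non-adjacent vertices. On an extended probability space, there are IID variables $(Y_i)_{i\in J}$ with law $\pi$ such that $\mathbb P(X_i\ne Y_i)\le\beta_i$.*

*Proof.* Treat the elements of $J$ in increasing order. At step $i$, let $\nu_i$ be the conditional law of $X_i$ given the earlier $X_j$, $j\in J$. Using independent randomness, generate $Y_i$ from $X_i$ according to a maximal coupling of $\nu_i$ and $\pi$.

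Given the earlier pairs $(X_j,Y_j)$, the variable $X_i$ still has law $\nu_i$, so $Y_i$ has law $\pi$. Finally, $\mathbb P(X_i\ne Y_i)=\mathbb E\|\nu_i-\pi\|_{\mathrm{TV}}\le\beta_i$, because the earlier indices lie outside $\mathcal N_i$. ∎

### A.2 Proof of Theorem 1

The first two inequalities follow from Lemmas 1 and 2. For the third, put
$$k=300n,\qquad c=e^{-4},\qquad\Lambda_0(dw)=ke^{-w}\,dw .$$
Since $\int w\,\Lambda_0(dw)=k$, the measure $\xi=\xi_{\Lambda_0}=\sum_bW_b\delta_{Y_b}$ is finitely supported. It has a Poisson$(k)$ number of atoms, with standard exponential weights.

*Running the algorithm on $\xi$.* Given the atoms, draw independent counts $C_b\sim\mathrm{Poisson}(cW_b)$, and let $T=\sum_bC_b$. List each $Y_b$ exactly $C_b$ times, in uniformly random order. Given the atoms and $T\ge1$, this list is an IID sample from $\xi/|\xi|$.

If $T\ge n$, let $\tilde h$ be the output of $\mathcal A$ on the first $n$ entries. Otherwise, let $\tilde h$ be a fixed element of $\mathcal H$. By (A), homogeneity and $\mathbb E|\xi|=k$,
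$$\mathbb E\int\ell(\tilde h,z)\,\xi(dz)\le\mathbb E\Phi(\xi)+k\varepsilon+\mathbb E\big[|\xi|\,\mathbf 1_{T<n}\big].\tag{4}$$

*The conditional mean of $\xi$.* Let $\mathcal S$ be generated by the pairs $(Y_b,C_b)$ with $C_b\ge1$, the order of the list, and the randomness of $\mathcal A$. Then $\tilde h$ and $T$ are $\mathcal S$-measurable.

By the marking theorem, the atoms with count $j$, for $j=0,1,\dots$, form independent Poisson processes. The $j$-th has intensity
$$ke^{-w}\,e^{-cw}\frac{(cw)^j}{j!}\,dw\;\pi(dz).$$
Its expected number of atoms is $kc^j/(1+c)^{j+1}$, and its weights have mean $(j+1)/(1+c)$, independently of the locations. Therefore
$$\mathbb E[\xi\mid\mathcal S]=\sum_{b:\,C_b\ge1}\frac{C_b+1}{1+c}\,\delta_{Y_b}+\frac{k}{(1+c)^2}\,\pi.\tag{5}$$
This measure has mean $k\pi$. So it has the law of $\xi_{\Lambda_1}$, where $\Lambda_1$ puts mass $kc^j/(1+c)^{j+1}$ at the point $(j+1)/(1+c)$, for each $j\ge1$. By Lemma 1, the left side of (4) is at least $\mathbb E\Phi(\xi_{\Lambda_1})$. Thus
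$$H(\Lambda_0)\le H(\Lambda_1)+k\varepsilon+\mathbb E\big[|\xi|\,\mathbf 1_{T<n}\big].\tag{6}$$

*Contraction.* The $j$-th atom of $\Lambda_1$ is located at or below $2j$. The atoms of index at least $j$ have total mass $k\{c/(1+c)\}^j\le kc^j$. Hence, for all $s\ge0$,
$$\Lambda_1(s,\infty)\le kc^{s/2}=ke^{-2s}=\Lambda_2(s,\infty),$$
where $\Lambda_2$ is the image of $\Lambda_0$ under $w\mapsto w/2$. The measure $\xi_{\Lambda_2}$ has the law of $\frac12\xi+\frac12k\pi$. Lemma 3 and concavity give
$$H(\Lambda_1)\le H(\Lambda_2)\le\tfrac12H(\Lambda_0).\tag{7}$$

*The remainder.* On the event $\{T<n\}$, the measure (5) has mass at most $2n+k\le2k$. Moreover, $T$ is at least the number of atoms with a positive count. This number is Poisson with mean $\lambda=kc/(1+c)\ge5n$. By Markov's inequality applied to $e^{-T}$,
$$\mathbb P(T<n)\le\exp\{n-\lambda(1-e^{-1})\}\le e^{-2n}.$$
The last term of (6) is thus at most $2ke^{-2n}\le ke^{-n}$. Combining (6) and (7), we obtain
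$$H(\Lambda_0)\le2k(\varepsilon+e^{-n}).$$

*Fixed number of atoms.* Let $M\sim\mathrm{Poisson}(k)$, and set $G(0)=0$. By Lemma 2 and Markov's inequality,
$$H(\Lambda_0)=\mathbb E[M\,G(M)]\ge G(2k)\,\mathbb E[M\mathbf 1_{M\le2k}]=k\,G(2k)\,\mathbb P(M<2k)\ge\frac k2\,G(2k).$$
So $G(600n)\le\eta$, and the result follows because $G$ is non-increasing on $m\ge1$. ∎

### A.3 Proof of Theorem 2 and Corollary 1

Let $\Sigma=\sum_{i=1}^N\ell(\hat h,X_i)$. Given the data, the resample is IID from the empirical distribution. By (A),
$$\mathbb E\Sigma\le\mathbb E\,\Phi\Big(\sum_i\delta_{X_i}\Big)+N\varepsilon\le\inf_h\sum_i\mathbb E\,\ell(h,X_i)+N\varepsilon\le N(R^\star+\beta+\varepsilon).\tag{8}$$
The last step uses $\|\mathcal L(X_i)-\pi\|_{\mathrm{TV}}\le\beta_i$.

For the lower bound, condition on $I=(I_1,\dots,I_n)$, which is independent of the data. Put $\rho=\mathbb E[R(\hat h)\mid I]$, so that $\rho\ge R^\star$. Let $V=\bigcup_j\mathcal N_{I_j}$, and let $U$ be its complement. Then $|V|\le Dn$.

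If $i\in U$, no resampled index lies in $\mathcal N_i$. So $\hat h$ is a function of $(X_j)_{j\notin\mathcal N_i}$ and of independent randomness, and
$$\mathbb E[\ell(\hat h,X_i)\mid I]\ge\rho-\beta_i.\tag{9}$$

As in Janson (2004), we colour the graph. Its degrees are less than $D$, so $V$ splits into $D$ possibly empty sets $V_1,\dots,V_D$ of pairwise non-adjacent vertices. Put $m=600n$. Since $\hat h\in\mathcal H$, for each colour $a$,
$$\sum_{i\in V_a}\ell(\hat h,X_i)+mR(\hat h)\ge\Phi\Big(\sum_{i\in V_a}\delta_{X_i}+m\pi\Big).$$
We bound the expectation of the right side in three steps:

- Replace the $X_i$ by the IID variables of Lemma 4. Moving one unit atom changes $\Phi$ by at most one, so this costs at most $\sum_{i\in V_a}\beta_i$.
- Replace $m\pi$ by $m$ further IID unit atoms. By Lemma 1, this can only decrease the expectation.
- Apply Theorem 1 to the resulting $|V_a|+m\ge600n$ points.

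We obtain
$$\mathbb E\Big[\sum_{i\in V_a}\ell(\hat h,X_i)\,\Big|\,I\Big]\ge(|V_a|+m)(R^\star-\eta)-m\rho-\sum_{i\in V_a}\beta_i.\tag{10}$$

Summing (9) and (10) gives
$$\mathbb E[\Sigma\mid I]\ge NR^\star+(|U|-Dm)(\rho-R^\star)-(|V|+Dm)\,\eta-N\beta .$$
Now $|V|+Dm\le\theta N$ and $|U|-Dm\ge(1-\theta)N$. Taking expectations and comparing with (8),
$$(1-\theta)\{\mathbb ER(\hat h)-R^\star\}\le\varepsilon+\theta\eta+2\beta,$$
which is Theorem 2.

For Corollary 1, join $i$ and $j$ when $0<|i-j|<g$, so that one may take $D=2g-1$. The joint law of $(X_j)_{j\le i-g}$, $X_i$ and $(X_j)_{j\ge i+g}$ is within $2\beta(g)$ of the product of the three laws. The joint law of the first and third is within $\beta(g)$ of their product. Hence $\beta_i\le3\beta(g)$, and Theorem 2 applies with $\theta\le1/2$. ∎

### A.4 Proof of Proposition 1

Let $d=\lfloor c_1n\delta/\kappa^2\rfloor$, where $c_1$ is a small absolute constant. Choose $C=4/c_1$, so that $d\ge4$. Take
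$$\mathcal Z=\{0\}\cup\big(\{1,\dots,d\}\times\{\pm1\}\big),\qquad\mathcal H=\{h_0\}\cup\{\pm1\}^d .$$
The hypothesis $h_0$ has constant loss $\delta$. For $h\in\{\pm1\}^d$, set $\ell(h,0)=0$ and $\ell(h,(x,y))=\mathbf 1\{h_x\ne y\}$.

For a finite class with losses in $[0,1]$, Bernstein's inequality and a union bound show that empirical risk minimisation has expected excess risk at most an absolute constant times
$$\sqrt{\frac{R^\star\log|\mathcal H|}{n}}+\frac{\log|\mathcal H|}{n};$$
see Boucheron et al. (2005, Section 5). Here $R^\star\le\delta$ for every distribution, and $\log|\mathcal H|\le d$. So (A) holds with $\varepsilon=\delta/\kappa$ if $c_1$ is small enough.

Put $p=\delta/2$, and define $r$ by $(1-r)^g=1-p$, so that $r\le\delta/g$. Given $h^\star\in\{\pm1\}^d$, let $(W_i)_{i\in\mathbb Z}$ be IID. Each $W_i$ equals $0$ with probability $1-r$, and otherwise equals $(x,h^\star_x)$ with $x$ uniform. Let $X_i$ be the most recent non-zero term among $W_{i-g+1},\dots,W_i$, or $0$ if there is none. The sequence $(X_i)$ is stationary, with $\mathbb P(X_i\ne0)=p$ and $R^\star=0$.

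Clearly $\beta(j)=0$ for $j\ge g$. Next, recompute $(X_i)_{i\ge1}$ using an independent copy of $(W_i)_{i\le0}$. The result is independent of the past, and it differs from the original with probability at most $2p$. Hence $\beta(j)\le\delta$ for all $j\ge1$.

Now let $h^\star$ be uniform, and suppose that $N\le gd/(4\delta)$. The expected number of coordinates of $h^\star$ revealed by the data is at most $(N+g)r\le d/4+1\le d/2$. Given the data, the other coordinates are independent uniform signs. If they make up a fraction $u$ of all coordinates, every hypothesis, including $h_0$, has conditional expected risk at least $pu/2$. The expected excess risk is thus at least $p/4=\delta/8$.

Since $gd/(4\delta)\ge c_1gn/(8\kappa^2)$, we may take $c=c_1/8$. ∎

### A.5 Proof of Theorem 3

Split $\{1,\dots,N\}$ into residue classes modulo $\tau$. Fix one class $t_1<\dots<t_K$, where $K\ge14400n$, and write $Z_k=X_{t_k}$. We prove that
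$$\mathbb E\sum_{k=1}^K\ell(\hat h,Z_k)\ge K\Big[R^\star-\eta-2e^{-n}+\frac1{25}\{\mathbb ER(\hat h)-R^\star\}\Big].\tag{11}$$
By stationarity, (8) holds with $\beta=0$. Summing (11) over the classes then gives $\mathbb ER(\hat h)-R^\star\le25(\varepsilon+\eta+2e^{-n})$, which implies the theorem.

*Splitting.* We use the construction of Athreya and Ney (1978) and Nummelin (1978). By (X2), $Q(x,\cdot)=2P^\tau(x,\cdot)-\pi$ is a Markov kernel, and it preserves $\pi$. Let $A_2,\dots,A_K$ be independent fair bits, and draw $Z_1\sim\pi$. For $k\ge2$, draw $Z_k$ from $\pi$ if $A_k=1$, and from $Q(Z_{k-1},\cdot)$ otherwise. Finally, draw the remaining $X_i$ from their conditional law given $(Z_k)$. This gives the chain its correct law.

Cut $\{1,\dots,K\}$ into *tours*, starting a new one at each $k$ with $A_k=1$. Given the bits, the tours are independent and every $Z_k$ has law $\pi$. The list of tour lengths is uniform over all compositions of $K$.

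Call a tour *short* if it has length one, and *long* otherwise. Let $B_1$ and $B_2$ be the numbers of short and long tours, and let
$$\Omega_0=\{B_1\ge K/24,\ B_2\ge K/24\}.$$
There are at least $K/3$ disjoint pairs $(A_{2j},A_{2j+1})$. A pair equal to $(1,1)$ starts a short tour at $2j$, and a pair equal to $(1,0)$ starts a long one. Each value has probability $1/4$. By Hoeffding's inequality,
$$\mathbb P(\Omega_0^c)\le2e^{-K/96}\le e^{-n}.$$

Partition $\{1,\dots,K\}$ into three sets:

- $U$ contains each $k$ that forms a short tour and satisfies $|I_j-t_k|\ge\tau$ for all $j$;
- $V_1$ contains the other first elements of tours;
- $V_2$ contains the remaining indices.

Let $\mathcal F$ be the $\sigma$-field generated by the bits and by $I$.

*The set $U$.* Let $k\in U$. Given $\mathcal F$, the variable $Z_k$ has law $\pi$ and is independent of the other $Z_l$. By the Markov property, the conditional law of $(X_i:|i-t_k|\ge\tau)$ given $(Z_l)_{l\le K}$ does not involve $Z_k$. Hence $Z_k$ is conditionally independent of $\hat h$, and
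$$\mathbb E\Big[\sum_{k\in U}\ell(\hat h,Z_k)\,\Big|\,\mathcal F\Big]=|U|\;\mathbb E[R(\hat h)\mid\mathcal F].\tag{12}$$
Each $I_j$ is at distance less than $\tau$ from at most two of the $t_k$. So, on $\Omega_0$, we have $|U|\ge K/24-2n\ge K/25$.

*The set $V_1$.* Given $\mathcal F$, the variables $(Z_k)_{k\in V_1}$ are IID with law $\pi$. On $\Omega_0$, there are at least $B_2\ge600n$ of them. Since $\hat h\in\mathcal H$, Theorem 1 gives, on $\Omega_0$,
$$\mathbb E\Big[\sum_{k\in V_1}\ell(\hat h,Z_k)\,\Big|\,\mathcal F\Big]\ge|V_1|(R^\star-\eta).\tag{13}$$

*The set $V_2$.* Let $L_b+1$ be the length of the $b$-th long tour. Choose one of its last $L_b$ states uniformly at random, and call it $Y_b$. Then $\sum_{k\in V_2}\delta_{Z_k}$ is the conditional mean of $\sum_bL_b\delta_{Y_b}$ given the chain and the bits. Given the bits alone, the $Y_b$ are IID with law $\pi$.

Condition only on the ordered list of tour types, short or long. This list determines $\Omega_0$, $B_2$ and $|V_2|=K-B_1-B_2$. Given the list, $(L_b)$ is a uniform composition of $|V_2|$ into $B_2$ parts, independent of $(Y_b)$. Lemmas 1 and 2 and Theorem 1 give
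$$\mathbb E\Big[\mathbf 1_{\Omega_0}\sum_{k\in V_2}\ell(\hat h,Z_k)\Big]\ge\mathbb E\Big[\mathbf 1_{\Omega_0}\Phi\Big(\sum_bL_b\delta_{Y_b}\Big)\Big]\ge\mathbb E\big[\mathbf 1_{\Omega_0}|V_2|\big](R^\star-\eta).\tag{14}$$

Losses are non-negative and $R(\hat h)\ge R^\star$. Adding (12), (13) and (14) on $\Omega_0$, we get
$$\mathbb E\sum_{k=1}^K\ell(\hat h,Z_k)\ge KR^\star\,\mathbb P(\Omega_0)-K\eta+\frac K{25}\,\mathbb E\big[\mathbf 1_{\Omega_0}\{R(\hat h)-R^\star\}\big].$$
Risks lie in $[0,1]$ and $\mathbb P(\Omega_0^c)\le e^{-n}$, so (11) follows. ∎

### A.6 Proof of Proposition 2

*Part 1.* Let $B$ be the set of the first $1024q$ observations, and put $b=\pi(B)$. Let $\hat b$ be the fraction of the remaining $n'\ge n/2$ observations that fall in $B$. Output $h'_B$ if $\hat b\ge8\delta$, and $h_0$ otherwise.

The excess risk never exceeds $2\delta$. It can be positive in two cases only:

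- the algorithm bets although $b<4\delta$;
- it abstains although $\pi(S)>1/2$ for some $S$ with at most $q^2$ points.

By Chebyshev's inequality, each of the events $\{\hat b\ge8\delta,\ b<4\delta\}$ and $\{\hat b<8\delta,\ b\ge16\delta\}$ has probability at most $q/(4n')$.

It remains to bound $\mathbb P(b<16\delta)$ when such a set $S$ exists. In that case, the atoms of mass at least $1/(4q^2)$ have total mass at least $1/4$. As long as the observed points carry mass less than $16\delta\le1/8$, each draw finds a new such atom with probability at least $1/8$. After $64q$ discoveries, the observed mass is at least $16\delta$. Hence
$$\mathbb P(b<16\delta)\le\mathbb P\{\mathrm{Binomial}(1024q,1/8)<64q\}\le\frac1{32q}.$$
The expected excess risk is at most $2\delta\{q/n+1/(32q)\}\le3/n$.

*Part 2.* We compare two scenarios.

In the first, $S$ consists of $q^2$ independent uniform points of $[0,1]$, $\pi$ is uniform on $S$, and the data are IID. Some value appears three times with probability at most $N^3/(6q^4)\le1/48000$.

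In the second, $\pi$ is Lebesgue measure. Draw a pattern of ties as in the first scenario, conditioned on having no triple, and give independent uniform values to its groups. For each fixed pattern, (X1) holds with $D=2$ and $\beta=0$.

Averaged over $S$ and over the pattern, the two laws of the data are within $1/48000$ in total variation. Let $p_1$ and $p_2$ be the probabilities that the procedure does not abstain in the two scenarios. Then $p_1\le p_2+1/48000$.

In the second scenario, $R^\star=1/2$ and every bet has risk $1/2+\delta$. The average excess risk is therefore $\delta p_2$. In the first scenario, $R^\star=1/2-\delta$ and every bet has risk at least $1/2-512\delta$. The average excess risk is therefore at least $\delta(1-512p_1)$.

If $p_2\ge1/2048$, the former is at least $\delta/2048$. Otherwise $p_1\le1/1024$, and the latter is at least $\delta/2$. In both cases, some fixed pattern or some fixed $S$ gives excess risk at least $1/(2048q)$. ∎
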